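\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\T}{\ensuremath{\mathcal{T}}}
\newcommand{\PP}{\ensuremath{\mathcal{P}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Two Convex Polyhedra Forcing Infinitely Many Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two convex polyhedra whose congruent copies tile space, but only in infinitely many orientations and never with a translational symmetry. Mirror images are allowed, and there are no matching rules. We also prove that, in every dimension, a face-to-face tiling by finitely many shapes of parallelotopes has only finitely many orientations, as Frettl\"oh and Harriss expected.
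\end{abstract}

\maketitle

\section{\bf Introduction}

This article asks how far convex shapes alone can force tiles to occur in infinitely many orientations. In the plane, Radin enforced the pinwheel tilings by a very large set of polygons with bumps and dents \cite{rad}. In space there is a much simpler mechanism, due to Schmitt, Conway and Danzer \cite{dan}. Copies of a convex biprism form layers, and each layer is turned against the previous one by an irrational angle. However, this works only if mirror images are forbidden. The surface between two layers is corrugated, hence mirror symmetric, so the sense of rotation can be reversed at will. Danzer excluded the mirror images by adding keys to the tile, at the price of convexity, see \cite[Section 3]{bf}.

Other small aperiodic sets do not close this gap. The strongly aperiodic monotile found recently by Tsiokos \cite{tsi}, see also \cite{gst}, is not convex. In the plane, Ammann gave an aperiodic set of three convex polygons \cite{gs}, and Bayly has now given a set of two \cite{bay}. But prisms over a planar set cannot force infinitely many orientations unless the planar set does so already.

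We show that the mechanism of the biprism can be enforced by convex shapes, with all isometries allowed, and that two shapes suffice. Our polyhedra have 16 facets each. Every tiling by them is face-to-face and has no translational symmetry, and its orientations are uniformly distributed on a circle (Theorem \ref{main}). To our knowledge, no convex set of comparable size was known to force infinitely many orientations. The idea is to replace the corrugated surface by a doubly periodic one without mirror planes. It arises between two congruent lattices which share a sublattice of index two, although the angle between them is irrational. We do not reach a single tile: whether one convex polyhedron can be aperiodic when mirror images are allowed remains open.

In the opposite direction, Frettl\"oh and Harriss proved that vertex-to-vertex tilings of the plane by finitely many shapes of parallelograms have finitely many orientations. They expected the same for parallelotopes in $\R^d$, and left this open \cite[Section 3]{fh}. Theorem \ref{para} settles it.

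Section \ref{sec:defs} fixes the terminology and the lattice we work with. The two tiles are constructed in Section \ref{sec:stacks}, and all their tilings are determined in Section \ref{sec:properties}. Section \ref{sec:para}, which is independent of these, treats parallelotopes.

\section{\bf Tilings and orientations} \label{sec:defs}

A {\em tiling} of $\R^d$ is a family of convex $d$-polytopes, the {\em tiles}, which cover $\R^d$ and have disjoint interiors. It is a tiling {\em by} a finite set $\PP$ if each tile is a copy of a member of $\PP$. Here a {\em copy} is the image under any isometry, direct or not. Such tilings are locally finite. A tiling is {\em face-to-face} if any two tiles meet in a common face, possibly empty. Two tiles have the same {\em orientation} if they are translates of each other. The set $\PP$ is {\em aperiodic} if it admits a tiling, but none that is invariant under a nonzero translation.

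We write $\R^3=\C\times\R$ and call the last coordinate the height. For $|\zeta|=1$, let $R_\zeta(u,z)=(\zeta u,z)$. The next definition adapts a planar notion, compare \cite{fre}.

\begin{defi}
Suppose that each tile of $\T$ is a translate of some $R_\zeta P$ with $P\in\PP$, where $P$ and $\zeta$ are determined by the tile. Assume that, for each $P$, the numbers $\zeta$ of those copies of $P$ which lie in $[-r,r]^3$ become uniformly distributed on the unit circle as $r\to\infty$. Then $\T$, and every tiling congruent to it, is said to have {\em statistical circular symmetry}.
\end{defi}

Throughout, let
\[ \omega=\frac{1+i\sqrt7}{2},\qquad \Lambda=\Z+\Z\omega,\qquad
\xi=\frac{\omega}{\overline\omega}=\frac{-3+i\sqrt7}{4}. \]
The lattice $\Lambda=\overline\Lambda$ is a ring of algebraic integers, with $\omega\overline\omega=2$ and $\omega+\overline\omega=1$. Hence $\Lambda/\omega\Lambda$ has two elements, represented by $0$ and $1$, and
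\begin{equation} \label{crt}
\Lambda/2\Lambda\;\cong\;\Lambda/\omega\Lambda\times\Lambda/\overline\omega\Lambda .
\end{equation}
The rotated lattice $\xi\Lambda$ has the basis $\xi$ and $\xi\overline\omega=\omega$, and it contains $\omega\Lambda$. We show that the angle of $\xi$ is irrational by the usual integrality argument, as in \cite{fre}.

\begin{prop} \label{irr}
For $k\ne0$ one has $\xi^k\Lambda\ne\Lambda$, and in particular $\xi^k\ne1$. Moreover, $\bigcap_{j\in\Z}\xi^j\Lambda=\{0\}$.
\end{prop}

\begin{proof}
Since $\xi+\overline\xi=-\frac32$, the number $\xi$ is not an algebraic integer. Thus no positive power of $\xi$ lies in $\Lambda$, which gives the first claim. If $t\neq0$ were in the intersection, the points $\xi^{-j}t$ would be infinitely many lattice points on one circle.
\end{proof}

It is convenient to write $u\in\C$ as $u=x+iy/\sqrt7$, and to refer to it as $(x,y)$. The scalar product of $u$ with $a+ib\sqrt7$ is then $ax+by$. The Voronoi cell of $0$ in $\Lambda$ is the hexagon
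\[ H=\{(x,y) \,:\, |x|\le\tfrac12,\ |x|+|y|\le2\}. \]
Its vertices are $(\pm\frac12,\pm\frac32)$ and $(0,\pm2)$, all at distance $2/\sqrt7$ from $0$. The interior angles at these two kinds of vertices are, respectively,
\[ \alpha=\arccos(-1/\sqrt8)\approx110.70^\circ,\qquad
\beta=\arccos(-3/4)\approx138.59^\circ , \]
and $2\alpha+\beta=360^\circ$. Two sides of $H$ are long, with the angle $\alpha$ at both ends. The other four are short, with $\alpha$ at one end and $\beta$ at the other. The symmetries of $H$ are $u\mapsto\pm u$ and $u\mapsto\pm\overline u$. A {\em honeycomb} is a congruent copy of the planar tiling $\{H+\lambda \,:\, \lambda\in\Lambda\}$. It is determined by any one of its hexagons.

\section{\bf The twisted stacks} \label{sec:stacks}

Let $Y=\frac12+\Lambda$ and $\Delta=\xi Y-\frac12$. For $u\in H$, put
\[ G(u)=4\big(\dist(u,\Delta)^2-|u|^2\big)+\tfrac32 . \]

\begin{lem} \label{cap}
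On $H$ one has
\begin{equation} \label{G}
G=\min\{\,2+x+y,\ \ 6-3x-3y,\ \ 7-5x+3y,\ \ 5+7x-y,\ \ 7-9x-y\,\}.
\end{equation}
In particular, $G$ is concave and has the following properties.
\begin{enumerate}
\item[(a)] $G$ vanishes at the vertices of $H$, is positive in $\inn(H)$, and is at most $3$.
\item[(b)] The gradient of each affine piece of $G$ has length at most $\sqrt{88}$.
\item[(c)] Exactly three pieces meet at the interior point $u_0=(-\frac18,\frac98)$. It is a vertex of the Voronoi honeycomb of $\Delta$, and near $u_0$ the creases of $G$ are the three edges at this vertex.
\item[(d)] No symmetry of $H$ except the identity preserves $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Delta=\frac{\xi-1}2+\Z\xi+\Z\omega$ consists of the points $p=(a+ib\sqrt7)/8$ with $b$ odd and $a+3b\equiv12 \bmod 16$. Every point of the plane is within $2/\sqrt7$ of $\Delta$. So a point $p\in\Delta$ nearest to some $u\in H$ satisfies $|p|\le4/\sqrt7$, that is, $a^2+7b^2\le146$. This leaves
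\[ (a,b)=(-1,-1),\ (3,3),\ (5,-3),\ (-7,1),\ (9,1). \]
Now \eqref{G} follows from
\[ 4\big(|u-p|^2-|u|^2\big)+\tfrac32=\tfrac1{16}(a^2+7b^2)+\tfrac32-ax-by . \]
The gradient of this function has length $\sqrt{a^2+7b^2}$, which gives (b). Inserting the six vertices in \eqref{G} gives $0$ each time, and $G(0)=2$. By concavity, $G>0$ in $\inn(H)$. The first two functions in \eqref{G} show that $G\le3$, with equality only if $x+y=1$. This proves (a). At $u_0$, the five functions have the values $3,3,11,3,7$, which gives (c). Finally, $G=3$ holds on the segment from $u_0$ to $(\frac38,\frac58)$, and each nontrivial symmetry of $H$ moves the line $x+y=1$ to a different line. This proves (d).
\end{proof}

\begin{defi}
With $L=6-\frac1{64}$, the two prototiles are
\[ T_\pm=\Big\{(u,z) \,:\, u\in H,\ \ -L-\tfrac1{96}G(\pm\overline u)\le z\le L+\tfrac1{96}G(u)\Big\}. \]
\end{defi}

Both are convex polyhedra. Each consists of the prism $H\times[-L,L]$, its {\em core}, and two shallow {\em caps} with five facets each. The plane $z=0$ is the {\em midplane}. The six vertical edges of the core are edges of $T_\pm$, called {\em lateral edges}. By Lemma \ref{cap}(a), the line through a lateral edge meets the tile in this edge only, and
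\begin{equation} \label{core}
\inn(H)\times[-L,L]\subset\inn(T_\pm).
\end{equation}
Note that the interval in \eqref{core} is closed.

The lateral edges have the dihedral angles $\alpha$ and $\beta$. By Lemma \ref{cap}(b), each facet of a cap is inclined by at most $\arctan(\sqrt{88}/96)<6^\circ$. Therefore all other dihedral angles lie in
\begin{equation} \label{angles}
[84^\circ,96^\circ]\cup[168^\circ,180^\circ].
\end{equation}
In particular, the lateral edges, the core and the midplane of a tile are determined by its shape. Lemma \ref{cap}(d) now shows that $T_+$ and $T_-$ are not congruent, and that neither is invariant under any $R_\zeta$ with $\zeta\ne1$.

\begin{defi}
A {\em twisted stack} is a set $X=\bigcup_{j\in\Z}X_j\times\{12j\}$ such that, for each $j$, there is $c_j\in\C$ with
\[ X_j=c_j+\xi^jY \qquad\text{and}\qquad X_{j+1}=c_j+\xi^{j+1}Y. \]
\end{defi}

The simplest example is $X_j=\xi^jY$.

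\begin{prop} \label{exist}
In a twisted stack, the Voronoi cell of each point of $X_j\times\{12j\}$ is a translate of one of the four polyhedra $R_{\pm\xi^j}T_+$, $R_{\pm\xi^j}T_-$. Each of them occurs at the points of one coset of $2\xi^j\Lambda$ in $X_j$.
\end{prop}

\begin{proof}
The set $\xi Y$ is invariant under $u\mapsto-u$ and under translations from $\omega\Lambda$. Also, $Y$ is the union of $\frac12+\omega\Lambda$ and $-\frac12+\omega\Lambda$. Hence, for $a\in Y$, the set $\xi Y-a$ equals $\Delta$ or $-\Delta$, according to the class of $a$ modulo $\omega\Lambda$. By complex conjugation, $\overline\xi Y-a$ equals $\overline\Delta$ or $-\overline\Delta$, according to the class of $a$ modulo $\overline\omega\Lambda$.

Apply these two facts with the centres $c_j$ and $c_{j-1}$, respectively. For $a\in X_j$ we obtain
\[ X_j-a=\xi^j\Lambda,\qquad X_{j+1}-a=s\,\xi^j\Delta,\qquad X_{j-1}-a=s'\xi^j\overline\Delta \]
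with signs $s,s'$. By \eqref{crt}, each pair $(s,s')$ belongs to one coset of $2\xi^j\Lambda$.

Move the point $(a,12j)$ to the origin and apply $R_{s\xi^j}^{-1}$. The three layers become $\Lambda\times\{0\}$, $\Delta\times\{12\}$ and $ss'\overline\Delta\times\{-12\}$. A point $(u,z)$ is at least as close to the origin as to the first of these layers if and only if $u\in H$. For the second layer, the condition is then
\begin{equation} \label{top}
z\le6+\tfrac1{24}\big(\dist(u,\Delta)^2-|u|^2\big)=L+\tfrac1{96}G(u),
\end{equation}
and for the third it is $-z\le L+\frac1{96}G(ss'\overline u)$. These conditions define $T_{ss'}$. This polyhedron lies within distance $7$ of the origin, while the remaining points of the stack have distance at least $24$. So they impose no further condition.
\end{proof}

\section{\bf Properties of the tilings} \label{sec:properties}

In this section, $\T$ is an arbitrary tiling by $\{T_+,T_-\}$. It is not assumed to be face-to-face.

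\begin{lem} \label{edges}
Each lateral edge of a tile of $\T$ is a common lateral edge of exactly three tiles. Their dihedral angles at this edge are $\alpha,\alpha,\beta$.
\end{lem}

\begin{proof}
Call a point of a lateral edge $e$ {\em generic} if it is not a vertex of any tile and lies on no edge that is not collinear with $e$. All but finitely many points of $e$ are generic. A tile containing a generic point $p$ has $p$ in the relative interior of an edge collinear with $e$, or of a facet. In the latter case the plane of the facet contains $e$, since otherwise $e$ would enter the interior of that tile. So, near $p$, all these tiles are wedges about the line through $e$, where a facet counts as a wedge of $180^\circ$. Their angles add up to $360^\circ$.

Let $k$ of these angles be $\alpha$ and $\ell$ of them be $\beta$, so that $k+\ell\ge1$. By \eqref{angles}, the sum of the remaining ones lies in $[84^\circ n,96^\circ n]$ for some integer $n\ge0$. That is, it is $0$, or it lies in one of
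\[ [84^\circ,96^\circ],\quad[168^\circ,192^\circ],\quad[252^\circ,288^\circ]. \]
On the other hand, the nonnegative values of $360^\circ-k\alpha-\ell\beta$ are, to one decimal,
\[ \begin{array}{c|ccccccc}
(k,\ell)&(2,1)&(3,0)&(0,2)&(1,1)&(2,0)&(0,1)&(1,0)\\ \hline
&0^\circ&27.9^\circ&82.8^\circ&110.7^\circ&138.6^\circ&221.4^\circ&249.3^\circ
\end{array} \]
Only the first is possible. Thus exactly three tiles contain $p$, and each of them has a lateral edge through $p$.

It remains to show that these three edges coincide. They are collinear, have equal length, and overlap. If they do not coincide, then one of them, belonging to a tile $S$, has an endpoint $q$ in the relative interior of another one. Take generic points on the latter edge which lie beyond $q$ and converge to $q$. By local finiteness, infinitely many of them lie in the same three tiles. These tiles are different from $S$, they have lateral edges containing $q$, and their wedges cover all directions about the line. So one of them, $S'$ say, has a wedge which overlaps the wedge of $S$. Choose a vector $v$ perpendicular to the line which points into the interior of both wedges. By \eqref{core}, the point $q+tv$ is interior to both $S$ and $S'$ for small $t>0$. This is a contradiction.
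\end{proof}

A {\em layer} of $\T$ is the set of all tiles having a given midplane, provided this set is not empty.

\begin{lem} \label{layers}
The tiles of a layer cut their midplane in a honeycomb. All midplanes are parallel.
\end{lem}

\begin{proof}
The tiles of the layer cut the midplane $E$ in copies of $H$ with disjoint interiors. By Lemma \ref{edges}, each vertex of such a hexagon is a common vertex of three of them, with angles $\alpha,\alpha,\beta$, and these cover a neighbourhood of the vertex in $E$. In particular, no vertex lies in the relative interior of a side. Consequently, each side is shared entirely with one other hexagon. The union of the hexagons is therefore open in $E$. It is also closed, so it is all of $E$.

Along a long side, there is only one way to attach a copy of $H$. Along a short side there are two, and one of them brings two angles $\beta$ together, which is excluded. In both cases the neighbour is a translate. So the hexagons form a honeycomb.

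The cores of the layer thus fill the slab of all points within distance $L$ of $E$. Different layers have no tile in common, so their slabs have disjoint interiors. Hence the slabs are parallel.
\end{proof}

\begin{thm} \label{class}
The tilings by $\{T_+,T_-\}$ are exactly the tilings congruent to the Voronoi tiling of a twisted stack.
\end{thm}

\begin{proof}
One direction is Proposition \ref{exist}. For the other, let the midplanes of $\T$ be horizontal. Their heights differ by at least $2L$, and they are unbounded in both directions. So we may number them as $\dots<z_0<z_1<\cdots$. Let $X_j\subset\C$ be the set of centres of the hexagons of layer $j$. It is a translate of a lattice $\Lambda_j$ congruent to $\Lambda$.

A tile cannot cross the slab of another layer. Hence the space between the slabs $j$ and $j+1$ is filled by the upper caps of layer $j$ and the lower caps of layer $j+1$. Suppose that $u$ is interior to a hexagon in each of these two layers. Then the vertical segment over $u$ between the slabs meets only two tiles, and so
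\begin{equation} \label{fit}
\text{the top of layer $j$ and the bottom of layer $j+1$ have the same height over $u$.}
\end{equation}

Consider a tile of layer $j$ with centre $a$. Its upper and lower cap are described by the functions $G(\gamma_+^{-1}(u-a))$ and $G(\gamma_-^{-1}(u-a))$. Here $\gamma_+$ and $\gamma_-$ are linear isometries of the plane which map $\Lambda$ to $\Lambda_j$. By the definition of $T_\pm$, one of them is a rotation and the other is a reflection, no matter how the tile is placed. We claim that
\begin{equation} \label{next}
X_{j+1}=a+\gamma_+\Delta,\qquad X_{j-1}=a+\gamma_-\Delta .
\end{equation}

The top of our tile is the graph of a concave function, and the bottom of each tile in layer $j+1$ is the graph of a convex function. By \eqref{fit}, the former is locally affine away from the edges of honeycomb $j+1$. So its creases lie over these edges. By Lemma \ref{cap}(c), honeycomb $j+1$ and the Voronoi honeycomb of $a+\gamma_+\Delta$ therefore share the vertex $a+\gamma_+u_0$, together with the directions of the three edges at this vertex. A copy of $H$ is determined by one of its corners of angle $\beta$. Thus the two honeycombs have a hexagon in common, and they are equal. This proves the first equation in \eqref{next}. The second follows in the same way.

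The set $\gamma\Delta$ is a translate of $\xi\gamma\Lambda$ if $\gamma$ is a rotation, and of $\xi^{-1}\gamma\Lambda$ if $\gamma$ is a reflection. Therefore
\[ \{\Lambda_{j-1},\Lambda_{j+1}\}=\{\xi^{-1}\Lambda_j,\ \xi\Lambda_j\}\qquad\text{for all } j . \]
By Proposition \ref{irr}, the two lattices on the right are different. So either $\Lambda_j=\xi^j\Lambda_0$ for all $j$, or $\Lambda_j=\xi^{-j}\Lambda_0$ for all $j$. After applying an isometry to $\T$, we may assume that $\Lambda_j=\xi^j\Lambda$ and $z_0=0$. Then $\gamma_+$ is a rotation, namely multiplication by $s\xi^j$ with a sign $s$. With $c_j=a-\frac{s}{2}\xi^j$, we get from \eqref{next} that $X_j=c_j+\xi^jY$ and $X_{j+1}=c_j+\xi^{j+1}Y$.

Finally, put $f(u)=\dist(u,X_{j+1})^2-\dist(u,X_j)^2$. By \eqref{top} and \eqref{next}, the top of layer $j$ has height $z_j+6+f/24$, and the bottom of layer $j+1$ has height $z_{j+1}-6+f/24$. So \eqref{fit} gives $z_{j+1}=z_j+12$. Hence the centres form a twisted stack. By \eqref{next} and the proof of Proposition \ref{exist}, the tiles are its Voronoi cells.
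\end{proof}

\begin{thm} \label{main}
The two convex polyhedra $T_+$ and $T_-$ form an aperiodic set. Every tiling by them is face-to-face and has statistical circular symmetry. In particular, both polyhedra occur in it in infinitely many orientations.
\end{thm}

\begin{proof}
Tilings exist by Proposition \ref{exist}. By Theorem \ref{class}, we only need to consider the Voronoi tiling of a twisted stack. Like every Voronoi tiling, it is face-to-face.

A translational symmetry maps layer $j$ to layer $j+k$, for some fixed $k$. Then $\xi^k\Lambda=\Lambda$, so $k=0$ by Proposition \ref{irr}. The translation vector thus lies in each lattice $\xi^j\Lambda$, and it is zero by the same proposition.

Now count the tiles in $[-r,r]^3$. Apart from $O(r^2)$ tiles, they come from $n=r/6+O(1)$ consecutive layers which cross the cube completely. By Proposition \ref{exist}, such a layer $j$ contributes $2r^2/\sqrt7+O(r)$ translates of each of $R_{\pm\xi^j}T_+$ and $R_{\pm\xi^j}T_-$, with an error uniform in $j$. For an integer $m\ne0$, the mean value of $\zeta^m$ over the copies of either prototile is therefore
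\[ \frac{1+(-1)^m}{2n}\sum_j\xi^{jm}+O(1/r). \]
Since $\xi^m\ne1$, the geometric sum is bounded, and the mean value tends to $0$. Weyl's criterion completes the proof.
\end{proof}

\section{\bf Parallelotopes} \label{sec:para}

We now show that parallelotopes cannot behave like this. The walls used below are the higher-dimensional versions of the worms in \cite{fh}. The counting step is modelled on the behaviour of strongly separated walls in CAT(0) cube complexes \cite{bc}, but we need no result from that theory.

\begin{thm} \label{para}
Let $\PP$ be a finite set of parallelotopes in $\R^d$. Every face-to-face tiling by $\PP$ has only finitely many orientations. More precisely, if it contains a translate of $T$, then all its orientations belong to a finite set which depends only on $\PP$ and $T$.
\end{thm}

\begin{proof}
We use induction on $d$. The case $d=1$ is trivial, so let $d\ge2$.

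{\em Walls.} Consider the equivalence relation on the edges of the tiling which is generated by being parallel edges of one tile. All edges in a class $w$ are translates of one segment. Fix a vector $e_w$ spanning this segment. A tile {\em belongs to} $w$ if it has an edge in $w$. Each tile belongs to $d$ classes.

On each tile, take an affine function which increases by $1$ along the edges in $w$, in the direction $e_w$, and which is constant along all other edges. On common faces, these functions agree up to constants. Since $\R^d$ is simply connected, the constants can be chosen to give a continuous function $s_w$ on $\R^d$. The tiles belonging to $w$ are linked by common edges in $w$. So we can normalise $s_w$ such that it maps each of them onto $[0,1]$. On any other tile, $s_w$ is constant, and its value is an integer, as it is at every vertex. The {\em wall} $W=\{s_w=\frac12\}$ is thus the union of the mid-sections of the tiles belonging to $w$.

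On these tiles, $s_w$ has derivative $1$ along $e_w$, and its gradient is bounded in terms of $\PP$. So there is an open cone about $e_w$ in whose directions $s_w$ is nondecreasing, and strictly increasing near $W$. No difference of two points of $W$ lies in this cone. Hence $W$ is the graph of a Lipschitz function on a subset of $e_w^\perp$. This subset is closed, since $W$ is closed. It is also open, since $s_w$ passes strictly through $\frac12$ on each line parallel to $e_w$ which meets $W$. So it is all of $e_w^\perp$. In particular, $W$ is connected and unbounded, and the tiles belonging to $w$ project to a face-to-face tiling of $e_w^\perp$.

{\em Tiles along one wall.} The projected tiles are copies of finitely many $(d-1)$-dimensional parallelotopes, which are determined by $\PP$. Let $S$ be a tile belonging to $w$. By induction, the edge vectors of the projected tiling lie in a finite set which depends only on $\PP$, $e_w$ and the orientation of $S$. An edge vector $v$ of a tile belonging to $w$ is determined by its projection and by $\langle v,e_w\rangle$, and $\PP$ allows only finitely many values of the latter. Consequently, the orientations of all tiles sharing a class with $S$ lie in a finite set which depends only on $\PP$ and the orientation of $S$.

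Say that two classes {\em cross} if some tile belongs to both. So each class crosses itself. Crossing defines a connected graph on the classes, since tiles with a common facet share a class. It remains to bound the diameter of this graph in terms of $\PP$. Then every tile is reached from $T$ in boundedly many steps of the kind just described, and the theorem follows.

{\em The diameter.} For a set $A$ of classes, put
\[ F_A(x)=\sum_{w\in A}\big(s_w(x)-s_w(0)\big)\,e_w . \]
The sum is locally finite. On each tile, the linear part of $F_A$ is the projection onto the span of some of its edge directions, along the other ones. Hence all $F_A$ have a common Lipschitz constant $C$ which depends only on $\PP$. If $A$ contains all classes, then $F_A$ is the identity.

Suppose that the diameter is at least $3n$. On a shortest path of length $3n$, we find classes $w_0,\dots,w_n$ with pairwise distances at least $3$. Let $W_k$ be the wall of $w_k$, let $A_k$ be the set of classes crossing $w_k$, and write $F_k=F_{A_k}$. The sets $A_k$ are disjoint. If $w\notin A_k$, then $s_w$ is constant on the connected set $W_k$. Therefore $F_k(x)-x$ is constant on $W_k$, while $F_k$ is constant on $W_\ell$ for $\ell\ne k$.

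For large $r$, choose points $x_k\in W_k$ with $|x_k|=r$. Then, for $k\ne\ell$,
\[ C\,|x_k-x_\ell|\;\ge\;|F_k(x_k)-F_k(x_\ell)|\;\ge\;r-O(1)\;\ge\;r/2 . \]
So the open balls of radius $r/(4C)$ about the $x_k$ are disjoint. They lie in the ball of radius $r+r/(4C)$ about the origin. Comparing volumes gives $n+1\le(4C+1)^d$.
\end{proof}

\section{\bf Remarks}

For $d\ge3$, the face-to-face condition in Theorem \ref{para} cannot be dropped, since flat layers of cubes can be turned against each other freely. In Theorem \ref{main}, by contrast, it is a consequence of the shapes.

In a twisted stack, $X_j$ determines $c_j$ modulo $\xi^j\Lambda$. Since $\Lambda\cap\xi\Lambda=\omega\Lambda$ has index two in $\Lambda$, this leaves exactly two choices for $X_{j+1}$. So there are uncountably many tilings by $\{T_+,T_-\}$. The stack with $X_j=\xi^jY$ is invariant under the screw motion $(u,z)\mapsto(\xi u,z+12)$. Thus our pair, like the biprism, is not {\em strongly} aperiodic, which would mean that all its tilings have finite symmetry groups. The question in \cite{tsi} of whether there is a convex strongly aperiodic monotile is not answered here.

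The two tiles are closely related: $T_-$ arises from $T_+$ by cutting along the midplane and turning the lower half through $180^\circ$. All four halves are congruent, so one might hope to obtain a single aperiodic tile from them. This fails. The halves between two consecutive midplanes fill a doubly periodic slab with flat boundary, and repeated reflection of this slab gives a periodic tiling of space.

\end{document}
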